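\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the existence of infinite Gomory-Hu trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Gomory and Hu, one tree on the vertex set of a finite weighted graph can display a minimum cut for every pair of vertices. Joó extended this to infinite graphs of finite total weight and, more generally, to monotone-continuous symmetric submodular functions on countable sets. We give a short, self-contained proof of his theorem in its general form. We run the classical finite construction forever, one vertex at a time, and show that the tree path between any two vertices changes only finitely often.
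\end{abstract}

\section{Introduction}

A \textbf{weighted graph} $(V,E,c)$ consists of a countable connected simple graph $(V,E)$ and a function $c:E\to(0,\infty)$. A \textbf{cut} is any set $X\subseteq V$, and its value $d_c(X)$ is the total weight of the edges between $X$ and $V\setminus X$. If $u\in X$ and $v\notin X$, then $X$ is a \textbf{$u$--$v$ cut}, and both $X$ and $V\setminus X$ are said to \textbf{separate} $u$ and $v$. A $u$--$v$ cut is \textbf{optimal} if no $u$--$v$ cut has smaller value. Deleting an edge from a tree on $V$ leaves two components, whose vertex sets are the \textbf{fundamental cuts} of that edge. The tree is a \textbf{Gomory-Hu tree} if for all distinct $u,v\in V$ one of its fundamental cuts is an optimal $u$--$v$ cut.

Gomory and Hu \cite{GH} constructed such a tree for every finite weighted graph. Joó \cite{Joo} proved that one exists whenever $\sum_{e\in E}c(e)<\infty$, and showed by an example that this hypothesis cannot simply be dropped. Tree structures for cuts with finitely many edges in infinite graphs are studied in \cite{Dun,EKT}; those results do not cover the present setting, where an optimal cut may have infinitely many edges.

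The definitions above still make sense if the values of the cuts are given by an arbitrary function $b:\mathcal P(V)\to[0,\infty]$ in place of $d_c$. We then speak of an \textbf{abstract Gomory-Hu tree} with respect to $b$, and write
\[
\lambda(u,v):=\inf\{b(X): X\text{ is a $u$--$v$ cut}\}\qquad(u\neq v).
\]
For finite $V$ such a tree exists if $b$ is real-valued, symmetric and submodular (see \cite{GR}). The main result of \cite{Joo}, stated as Theorem~\ref{main} below, is a countable version of this fact.

Joó's proof, the only earlier one we know, builds the tree outwards from a root and never revises an edge. To find the right edges it develops the theory of smallest optimal cuts, a partial order on each optimal cut, and a lemma excluding certain monotone sequences of optimal cuts. All of this becomes unnecessary once edges are allowed to move. We start from a star and process the vertices in an arbitrary order, as in Gusfield's version \cite{Gus} of the Gomory-Hu algorithm. The $n$th step can alter the path between two earlier vertices $x$ and $y$ only if the $n$th vertex $v_n$ satisfies $\lambda(x,v_n)\geq\lambda(x,y)$. Since $\lambda(x,v_n)\to0$, this happens finitely often, and so the trees converge to a tree.

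The new ingredient is this convergence argument (Claim~\ref{stable}). Lemma~\ref{uncross}, Claim~\ref{path} and Lemma~\ref{step} are forms of the classical arguments of \cite{GH,Gus}. Lemma~\ref{exist} is Claim~7 of \cite{Joo}, for which we give a shorter proof from the same idea of summable errors, and the fact that $\lambda(x,v_n)\to 0$ is a relative of Proposition~26 there. We prove everything we use; not even the finite Gomory-Hu theorem is assumed.

\section{Preparations}

The limit of an increasing sequence of sets is its union, and that of a decreasing sequence is its intersection. We shall prove the following.

\begin{thm}[Joó {\cite[Theorem 3]{Joo}}]\label{main}
Suppose that $V$ is nonempty and countable and that $b:\mathcal P(V)\to[0,\infty]$ has these properties:
\begin{enumerate}
\item[0.] $b(X)=0$ if and only if $X=\varnothing$ or $X=V$;
\item[1.] $b(X)=b(V\setminus X)$ for every cut $X$;
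\item[2.] $b(X\cup Y)+b(X\cap Y)\leq b(X)+b(Y)$ for all cuts $X,Y$;
\item[3.] $b(\lim X_n)=\lim b(X_n)$ for every monotone sequence $(X_n)$ of cuts;
\item[4.] $\lambda(u,v)<\infty$ for all distinct $u,v\in V$.
\end{enumerate}
Then $b$ has an abstract Gomory-Hu tree.
\end{thm}

Consider $b=d_c$ for a weighted graph of finite total weight. Properties 1 and 4 are clear, 0 follows from connectedness, 2 can be checked edge by edge, and 3 follows from dominated convergence. Thus the theorem contains the result for graphs.

\begin{cor}
A weighted graph of finite total weight has a Gomory-Hu tree.
\end{cor}

From now on $V$ and $b$ are as in Theorem~\ref{main}. We need two facts about cuts.

\begin{lem}\label{exist}
For all distinct $u,v\in V$ there is an optimal $u$--$v$ cut. In particular $\lambda(u,v)>0$.
\end{lem}

\begin{proof}
Put $\ell:=\lambda(u,v)<\infty$. If $X$ and $Y$ are $u$--$v$ cuts, then so are $X\cup Y$ and $X\cap Y$. Hence $b(X\cap Y)\geq\ell$, and property 2 gives
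\[
b(X\cup Y)-\ell\leq(b(X)-\ell)+(b(Y)-\ell).
\]
Choose $u$--$v$ cuts $X_k$ with $b(X_k)\leq\ell+2^{-k}$. Then $b(X_{n+1}\cup\dots\cup X_m)\leq\ell+2^{-n}$ for all $m>n$, so by property 3 the set $U_n:=\bigcup_{k>n}X_k$ satisfies $b(U_n)\leq\ell+2^{-n}$. The $U_n$ form a decreasing sequence of $u$--$v$ cuts. Their intersection is a $u$--$v$ cut, and by property 3 again its value is $\ell$. This value is positive by property 0.
\end{proof}

\begin{lem}\label{uncross}
If $B$ is an optimal $s$--$t$ cut and $Y$ is any cut, then $b(Y\cup B)\leq b(Y)$ or $b(Y\setminus B)\leq b(Y)$.
\end{lem}

\begin{proof}
By property 1, replacing $Y$ with its complement interchanges the two inequalities, so we may assume $s\in Y$. Then $Y\cap B$ is an $s$--$t$ cut and therefore $b(Y\cap B)\geq b(B)$. As $b(B)<\infty$, property 2 yields $b(Y\cup B)\leq b(Y)$.
\end{proof}

\section{Existence of an abstract Gomory-Hu tree}

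For an edge $st$ of a tree $T$ on $V$, let $T(s,t)$ denote its fundamental cut containing $s$. The edge is \textbf{tight} if $T(s,t)$ is an optimal $s$--$t$ cut; by property 1 the order of $s$ and $t$ does not matter. By the next claim, it is enough to find a tree all of whose edges are tight.

\begin{claim}\label{path}
Let $x\neq y$. If all edges on the $x$--$y$ path of $T$ are tight, then one of them has a fundamental cut which is an optimal $x$--$y$ cut.
\end{claim}

\begin{proof}
Take an optimal $x$--$y$ cut $X$. Walking along the path from $x$ to $y$, we pass at some point from a vertex $s\in X$ to a vertex $t\notin X$. Then $T(s,t)$ is an $x$--$y$ cut, and $b(T(s,t))=\lambda(s,t)\leq b(X)$.
\end{proof}

Let $R\subseteq V$ be finite and nonempty. An \textbf{$R$-tree} is a tree on the whole of $V$ in which every vertex outside $R$ is a leaf and every edge with both ends in $R$ is tight.

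\begin{lem}\label{step}
For every $R$-tree $T$ and every $v\in V\setminus R$ there is an $(R\cup\{v\})$-tree $T'$ such that each edge of $T'$ not incident with $v$ is an edge of $T$, with the same fundamental cuts in both trees.
\end{lem}

\begin{proof}
Let $u$ be the neighbour of the leaf $v$. We have $u\in R$, since otherwise the two adjacent leaves $u,v\notin R$ would be all of $V$. For each neighbour $s\neq v$ of $u$, call $B_s:=T(s,u)$ a \emph{branch}. The branches partition $V\setminus\{u,v\}$. If $s\in R$, then $B_s$ is an optimal $s$--$u$ cut; otherwise $B_s=\{s\}$.

Say that a cut \emph{splits} a branch if it separates two of its vertices. Only the finitely many branches $B_s$ with $s\in R$ can be split. Choose an optimal $v$--$u$ cut $Y$ that splits as few branches as possible. If it split some $B_s$, then by Lemma~\ref{uncross} one of $Y\cup B_s$ and $Y\setminus B_s$ would be an optimal $v$--$u$ cut splitting fewer branches. So $Y$ is the union of $\{v\}$ and the branches $B_s$ with $s\in Y$.

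Move these branches from $u$ to $v$: for each of them, replace the edge $su$ with $sv$. In the resulting tree $T'$ the vertices outside $R\cup\{v\}$ are still leaves. The edges not incident with $v$ are old edges and keep their fundamental cuts, so those within $R$ are still tight. The edge $vu$ is tight because $T'(v,u)=Y$.

It remains to consider a new edge $sv$ with $s\in R$. Since $Y$ is an $s$--$u$ cut, $\lambda(v,u)=b(Y)\geq\lambda(s,u)$. Any $s$--$v$ cut separates $u$ from $s$ or from $v$, so its value is at least $\lambda(s,u)=b(B_s)$. Hence $T'(s,v)=B_s$ is an optimal $s$--$v$ cut.
\end{proof}

We now build the tree. List $V$ without repetition as $v_0,v_1,\dots$ and put $R_n:=\{v_0,\dots,v_n\}$. The star $T_0$ on $V$ with centre $v_0$ is an $R_0$-tree. For $n\geq1$, apply Lemma~\ref{step} to $T_{n-1}$ and $v_n$ to obtain an $R_n$-tree $T_n$. If $V$ is finite, then all edges of the last tree are tight and we are done, so let $V$ be infinite. For $x\in R_{n-1}$ we have $\lambda(x,v_n)\leq b(R_{n-1})$, and $b(R_{n-1})\to b(V)=0$ by properties 3 and 0. Thus
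\begin{equation}\label{null}
\lim_{n\to\infty}\lambda(x,v_n)=0\qquad\text{for every }x\in V.\tag{$*$}
\end{equation}

\begin{claim}\label{stable}
For all distinct $x,y\in V$, the $x$--$y$ path $P_n$ of $T_n$ is the same for all large $n$.
\end{claim}

\begin{proof}
By \eqref{null} and Lemma~\ref{exist}, every large $n$ satisfies $x,y\in R_{n-1}$ and $\lambda(x,v_n)<\lambda(x,y)$. Fix such an $n$. The inner vertices of $P_n$ are not leaves, so $P_n$ lies within $R_n$ and its edges are tight. Suppose that $v_n$ lies on $P_n$. By Claim~\ref{path}, applied to the part of $P_n$ between $x$ and $v_n$, some edge of $P_n$ has a fundamental cut of value $\lambda(x,v_n)$. But this cut separates $x$ and $y$, contradicting $\lambda(x,v_n)<\lambda(x,y)$. So $P_n$ avoids $v_n$. By Lemma~\ref{step} it is then a path of $T_{n-1}$, that is, $P_n=P_{n-1}$.
\end{proof}

Let $T$ be the graph on $V$ formed by the edges that belong to all but finitely many $T_n$. It is connected by Claim~\ref{stable}. It has no cycle, because a cycle would lie in some $T_n$. So $T$ is a tree.

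Given an edge $st$ of $T$, choose $N$ such that $s,t\in R_N$ and $st\in E(T_n)$ for all $n\geq N$. By Lemma~\ref{step}, $T_n(s,t)=T_N(s,t)$ for all $n\geq N$. A vertex $w$ belongs to $T(s,t)$ exactly when the $w$--$s$ path of $T$ avoids $t$, and this path is also the $w$--$s$ path of $T_n$ for large $n$. Therefore $T(s,t)=T_N(s,t)$, which is an optimal $s$--$t$ cut. Every edge of $T$ is thus tight, and Theorem~\ref{main} follows from Claim~\ref{path}.\qed

\begin{rem}
Except in the derivation of \eqref{null}, we used property 3 only in the weaker form
\begin{enumerate}
\item[3$'$.] $b(\lim X_n)\leq\liminf b(X_n)$ for every monotone sequence $(X_n)$ of cuts.
\end{enumerate}
So Theorem~\ref{main} remains true with 3$'$ and \eqref{null} in place of 3. By Fatou's lemma $d_c$ always satisfies 3$'$, and $\lambda(x,v_n)\leq d_c(\{v_n\})$ for $x\neq v_n$. Hence a weighted graph has a Gomory-Hu tree as soon as its weighted degrees $d_c(\{v_n\})$ are finite and tend to $0$, even if its total weight is infinite. The counterexample of \cite{Joo} shows that \eqref{null} cannot be omitted.
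\end{rem}

\begin{rem}
The same construction gives the other existence theorem of \cite{Joo} (Theorem 6 there): under 0, 1, 2, 3$'$ and 4, some laminar family of optimal cuts separates every pair of vertices optimally. Here \textbf{laminar} means that any two members are disjoint or one contains the other. Indeed, the trees $T_n$ exist under these assumptions. For each edge of $T_n$ within $R_n$ take the fundamental cut avoiding $v_0$. These optimal cuts form a laminar family $\mathcal L_n$, which by Claim~\ref{path} separates any two vertices of $R_n$ optimally. In the proof of Lemma~\ref{step} a new edge $sv$ has the same fundamental cuts as the edge $su$ it replaces, so $\mathcal L_n\subseteq\mathcal L_{n+1}$. Thus $\bigcup_n\mathcal L_n$ is as required.
\end{rem}

\end{document}
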